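\documentclass[prd,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Twisted QFT's on Noncommutative Spacetimes:\\
A Unitarity Criterion and the Instability of Wick-Voros Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many twists produce the same commutation relations of the spacetime
coordinates. Balachandran, Ibort, Marmo and Martone argued that two of them,
Moyal and Wick-Voros, give inequivalent quantum field theories. They suggested
that no consistent Wick-Voros theory exists and that the Moyal twist is
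distinguished. We turn both suggestions into theorems. For every smooth,
translation invariant, Hermitian twist $F(p,q)$ we determine all Hermitian
scalar fields, free or interacting, with twisted Poincar\'e invariant
correlation functions. No form of the field or of the scalar product is
assumed. Each such field is a Moyal field with redefined test functions, and
its Lorentz transformations obey
$U(\Lambda)^\dag U(\Lambda)=F(P,-P)/F(\Lambda P,-\Lambda P)$. A nontrivial
twisted Wightman theory with unitary symmetry exists if and only if $F(p,-p)$
is Lorentz invariant at large timelike $p$. For the Wick-Voros twist, every
nonconstant field has unbounded boosts.

We then study the Hermitian Wick-Voros field on the ordinary Fock space, which
gives up twisted invariance. For positive mass, in every dimension and for
arbitrarily small noncommutativity, this field has deficiency indices
$(\infty,\infty)$ when smeared with any nonzero wave packet of compact momentum
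support. So does the Hamiltonian with a classical source, which is also
unbounded below. No counterterm obeying a polynomial energy bound removes
either defect. The corresponding Moyal operators are essentially self-adjoint.
\end{abstract}
\maketitle

\section{Introduction}

Arguments combining gravity with the uncertainty principle limit the precision
with which an event can be localized \cite{DFR}. The simplest model of such a
limit replaces the coordinates of $d$-dimensional Minkowski space, $d\geq2$, by
operators with
\beq\label{ccr}
[\widehat x^\mu,\widehat x^\nu]=i\theta^{\mu\nu},
\eeq
where $\theta$ is a real antisymmetric matrix.

One realizes (\ref{ccr}) by deforming the product of functions. A translation
invariant product is fixed by its action on the plane waves
$e_p(x)=\e^{ip\cdot x}$,
\beq
e_p\star e_q=F(p,q)\,e_{p+q}.
\eeq
In this paper a {\it twist} is a smooth function $F$ without zeros such that
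\beq\label{twist}
\begin{gathered}
F(p,q)F(p+q,r)=F(q,r)F(p,q+r),\\
F(p,0)=F(0,p)=1,\qquad \overline{F(p,q)}=F(-q,-p).
\end{gathered}
\eeq
These conditions say that $\star$ is associative, that $1$ is its unit, and that
complex conjugation is an involution for it.

Write $p\theta q=p_\mu\theta^{\mu\nu}q_\nu$, and likewise for other matrices. The
Moyal and Wick-Voros twists are
\beq\label{MV}
F^\M(p,q)=\e^{-\frac i2p\theta q},\qquad
F^V(p,q)=\e^{-\frac12p\Gamma q},\qquad\Gamma=S+i\theta ,
\eeq
with $S$ real and symmetric. In two dimensions
$\theta^{\mu\nu}=\vartheta\epsilon^{\mu\nu}$ and
$S^{\mu\nu}=\vartheta\delta^{\mu\nu}$ with $\vartheta>0$, so the Hermitian
matrix $\Gamma$ has eigenvalues $0$ and $2\vartheta$. In higher dimensions one
takes a direct sum of such blocks and of zero blocks. We shall use only
\beq\label{pos}
\Gamma\geq0,\qquad\theta\neq0,
\eeq
and we call every $F^V$ obeying (\ref{pos}) a Wick-Voros twist. Condition
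(\ref{pos}) implies $S\geq0$ and $S\neq0$. For $d=2$ it implies $S>0$.

The proper orthochronous Poincar\'e group acts on the deformed algebra through
the twisted coproduct \cite{Chaichian,Wess}
\beq\label{cop}
\Delta_F(g)=F^{-1}(g\otimes g)F .
\eeq
The Moyal and Wick-Voros algebras are isomorphic, and so are their Hopf algebras
of symmetries. Balachandran, Ibort, Marmo and Martone \cite{BIMM}, continuing
\cite{BM}, found that this ``weak equivalence'' does not carry over to quantum
fields. They dress the Fock space oscillators with the twist. In the Wick-Voros
case an overall dressing is not Hermitian, and a modified scalar product which
they try spoils the unitarity of the Lorentz group. They also consider a
Hermitian field whose creation and annihilation parts are dressed separately.
They conclude that a consistent Wick-Voros theory appears impossible and that
the Moyal twist is preferred. The later accounts \cite{BIMM2,Review} reach the
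same conclusion. All these arguments compare two twists and examine particular
constructions of the field.

We remove both restrictions. Theorem \ref{T1} describes all Hermitian fields
with twisted invariant correlation functions, for all twists (\ref{twist}), and
computes the failure of unitarity exactly. Theorem \ref{T2} gives a necessary
and sufficient condition on the twist for a unitary theory to exist. The
separately dressed field of \cite{BIMM} is not twisted invariant, so it escapes
these theorems. Theorem \ref{T3}, which takes most of the work, shows that it
fails for a reason unrelated to symmetry: it is not essentially self-adjoint,
and coupling it to a source makes the energy unbounded below.

Galluccio, Lizzi and Vitale \cite{GLV1} found that the Moyal and Wick-Voros
perturbative $S$-matrices agree when all products are twisted, and Varshovi
\cite{Varshovi} extended this to cohomologous translation invariant products.
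Our results concern the operators on Hilbert space and do not contradict theirs.
For the Moyal twist, the relation between twisted and ordinary Wightman
functions is known from Fiore and Wess \cite{FW}, Grosse and Lechner \cite{GL}
and Soloviev \cite{Soloviev}. The positivity argument of section \ref{sec:qft}
extends that of \cite{GL,Soloviev}. The algebraic fact behind the anomaly, that
a twist can change the $*$-structure of a Hopf algebra, is found in
\cite{Majid}. The precedents for Theorem \ref{T3} are discussed in section
\ref{sec:fock}.

\section{Weak equivalence for a general twist}\label{sec:weak}

At the level of algebras every twist is equivalent to a Moyal twist. This is
known \cite{GLV2,Varshovi}. We need it in the following form, whose short proof
is given in section \ref{sec:remarks}.

\begin{lemma}\label{L1}
For every twist there are a real antisymmetric matrix $\theta$ and a smooth
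function $t$ without zeros such that
\beq\label{normal}
F(p,q)=\e^{-\frac i2p\theta q}\,\frac{t(p+q)}{t(p)t(q)},\qquad
t(0)=1,\qquad t(-p)=\overline{t(p)} .
\eeq
\end{lemma}

The map $e_p\mapsto t(p)e_p$ is then a $*$-isomorphism from the Moyal product to
the product defined by $F$, and both products give (\ref{ccr}). The twist of $n$
factors, defined by
$e_{p_1}\star\dots\star e_{p_n}=F_n\,e_{p_1+\dots+p_n}$, is
\beq\label{Fn}
F_n=t(p_1+\dots+p_n)\,G_n,\qquad
G_n(p_1,\dots,p_n)=
\frac{\e^{-\frac i2\sum_{j<l}p_j\theta p_l}}{t(p_1)\cdots t(p_n)} .
\eeq
We set $F_0=G_0=1$.

The obstruction in the quantum theory will be expressed by the positive function
\beq\label{N}
N(p):=F(p,-p)=|t(p)|^{-2}.
\eeq
For the Moyal twist $N=1$. For a Wick-Voros twist $t(p)=\e^{-pSp/4}$ and
$N(p)=\e^{pSp/2}$.

\section{Quantum field theory for a general twist}\label{sec:qft}

We write a scalar field as $\varphi(x)=\int\dx^dp\,\varphi(p)e_p(x)$. The
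Wick-Voros product is not defined on Schwartz space \cite{Soloviev}, so we use
test functions of compact support in momentum space. Let
$\mathcal B=\mathbb C\oplus\bigoplus_{n\geq1}C^\infty_c(\R^{dn})$, with the
tensor product as multiplication and with the involution
\[
f^*(p_1,\dots,p_n)=\overline{f(-p_n,\dots,-p_1)} .
\]
A {\it Hermitian field} is a unital $*$-representation
$f\mapsto\varphi(f)=\int f\,\varphi(p_1)\cdots\varphi(p_n)$ of $\mathcal B$ on
a dense subspace $\D=\varphi(\mathcal B)\Omega$ of a Hilbert space. Here
$\Omega$ is a unit vector, and $W(f)=\la\Omega,\varphi(f)\Omega\ra$ is required
to be given by distributions $W_n$. Scalar products are antilinear in the first
entry. By the reconstruction theorem \cite{SW}, every normalized positive family
$W_n$ comes from a Hermitian field, unique up to unitary equivalence.

Let $F$ and $G$ act on $\mathcal B$ by multiplication with $F_n$ and $G_n$. The
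ordinary and the twisted action of $g=(a,\Lambda)$ on test functions are
\beq
(gf)(p_1,\dots,p_n)=\e^{ia\cdot\sum p_j}f(\Lambda^{-1}p_1,\dots,\Lambda^{-1}p_n),
\qquad g\triangleright f=F\,g\,F^{-1}f .
\eeq
The second is dual to (\ref{cop}). For translations the two coincide. Covariance
in the sense of \cite{BIMM,BIMM2} asks for unitary operators $U(g)$ with
\beq\label{U}
U(g)\,\varphi(f)\Omega=\varphi(g\triangleright f)\Omega .
\eeq
Such operators fix $\Omega$, so their existence implies
\beq\label{inv}
W(g\triangleright f)=W(f)\qquad\mbox{for all $g$ and all }f\in\mathcal B .
\eeq
We assume only (\ref{inv}), and call a Hermitian field obeying it an
{\it $F$-theory}. No field equation, statistics or spectral condition is
imposed.

For $F=1$ we speak of an {\it ordinary theory} and denote its field by $\chi$.
It carries a strongly continuous unitary representation
$U_0(g)\chi(h)\Omega=\chi(gh)\Omega$. Let $P$ be the momentum operator and
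$\Sigma$ its spectrum, a Lorentz invariant set. For every smooth function $r$,
\beq\label{calc}
r(P)\chi(h)\Omega=\chi\big(r(Q)h\big)\Omega ,
\eeq
where $Q$ is the sum of the arguments of $h$. For $r\in C_c^\infty$ this follows
by integrating the translations against the Fourier transform of $r$. That case
shows that $\chi(h)\Omega$ has compact spectral support, and the general case
follows. The Moyal dressing of $\chi$ is
$\chi^\M(p)=\chi(p)\e^{\frac i2p\theta P}$, which means
\[
\chi^\M(f)\chi(h)\Omega=\chi\big(\e^{\frac i2p\theta Q}f\otimes h\big)\Omega ,
\qquad f=f(p)\in C_c^\infty(\R^d).
\]

\begin{theorem}\label{T1}
Let $F$ be a twist, written as in (\ref{normal}). The relation $W^0_n=F_nW_n$
is a bijection between $F$-theories $\varphi$ and ordinary theories $\chi$, both
taken up to unitary equivalence. The two Hilbert spaces can be identified
unitarily so that
\beq\label{field}
\varphi(p)=t(p)\,\chi^\M(p).
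\eeq
The operators (\ref{U}) are well defined on $\D$, and for $\psi\in\D$
\beq\label{anomaly}
U(g)=t(P)\,U_0(g)\,t(P)^{-1},\qquad
\|U(g)\psi\|^2=\Big\la\psi,\frac{N(P)}{N(\Lambda P)}\,\psi\Big\ra .
\eeq
Hence $U(g)$ is bounded if and only if $N(q)/N(\Lambda q)$ is bounded on
$\Sigma$. The representation $U$ is unitary if and only if $N$ is Lorentz
invariant on $\Sigma$.
\end{theorem}

{\it Proof.} Put $W^0(h)=W(Fh)$. Condition (\ref{inv}) says exactly that $W^0$
is invariant under the ordinary action. With $\Pi=\sum p_j$ and $Q=\sum q_j$,
equations (\ref{normal}) and (\ref{Fn}) give
\[
F_{n+m}(-p_n,\dots,-p_1,q_1,\dots,q_m)
=\overline{G_n(p_1,\dots,p_n)}\;G_m(q_1,\dots,q_m)\;
t(Q-\Pi)\,\e^{\frac i2\Pi\theta Q}.
\]
The function $t(Q-\Pi)\e^{\frac i2\Pi\theta Q}-1$ vanishes for $Q=\Pi$. It is
therefore a combination of the components of $Q-\Pi$ with smooth coefficients.
These components annihilate $W_{n+m}$ by translation invariance. Thus
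\beq\label{iso}
W^0(h^*\otimes k)=W\big((Gh)^*\otimes Gk\big),\qquad h,k\in\mathcal B .
\eeq
Since $G$ is invertible on $\mathcal B$, the functional $W^0$ is positive if and
only if $W$ is. This gives the bijection. By (\ref{iso}) the map
$\chi(h)\Omega\mapsto\varphi(Gh)\Omega$ extends to a unitary operator, and we
use it to identify the Hilbert spaces.

From (\ref{Fn}) we have, for a function $f$ of one momentum,
\[
f\otimes Gh=G\big(\e^{\frac i2p\theta Q}(tf)\otimes h\big).
\]
This is (\ref{field}). Since $F=G\,t(Q)$, we also have
$g\triangleright(Gh)=G\,t(Q)\,g\,t(Q)^{-1}h$. By (\ref{calc}) this shows that
(\ref{U}) is well defined and gives the first formula in (\ref{anomaly}). The
second follows from $t(P)U_0(g)=U_0(g)t(\Lambda P)$ and (\ref{N}). The last two
assertions follow from the spectral theorem, because $N$ is continuous, $\D$ is
dense and $U(g)\D=\D$. $\Box$

The field (\ref{field}) is Hermitian and exists for interacting $\chi$. It is
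also self-reproducing, since
\[
F_n\,\varphi(p_1)\cdots\varphi(p_n)
=t(\Pi)\,\chi(p_1)\cdots\chi(p_n)\,\e^{\frac i2\Pi\theta P}.
\]
So these three requirements of \cite{BIMM} can be met together for every twist.
What can fail is the unitarity of the Lorentz transformations. In the Wick-Voros
case even their boundedness fails.

\begin{corollary}\label{C1}
Let $F$ be a Wick-Voros twist. In every $F$-theory in which the translations act
nontrivially, there are boosts arbitrarily close to the identity for which
$U(\Lambda)$ is unbounded.
\end{corollary}

{\it Proof.} Take $q\in\Sigma$, $q\neq0$. Choose linearly independent forward
null vectors $n_\pm$ with $n_+Sn_+>0$ and $q\cdot n_-\neq0$. For $d=2$ this is
possible because $S>0$. For $d\geq3$ it is possible because null vectors span
$\R^d$, so that each condition holds on a nonempty open subset of the sphere of
null directions.

Let $\Lambda_\beta$ be the boost in the plane of $n_\pm$ with
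$\Lambda_\beta n_\pm=\e^{\pm\beta}n_\pm$. The vectors
$q_\beta=\Lambda_\beta q$ lie in $\Sigma$, and
$q_\beta=c\,\e^\beta n_++O(1)$ as $\beta\to+\infty$, with $c\neq0$. For every
$\tau>0$,
\[
2\log\frac{N(q_\beta)}{N(\Lambda_{-\tau}q_\beta)}
=c^2(1-\e^{-2\tau})\,\e^{2\beta}\,n_+Sn_++O(\e^\beta)\longrightarrow+\infty .
\]
Theorem \ref{T1} now applies to $\Lambda_{-\tau}$. $\Box$

Thus no Hilbert space carries a nonconstant Hermitian field that is unitarily
covariant for the Wick-Voros coproduct.

\section{A criterion for the existence of a unitary twisted QFT}

We now add the remaining axioms, in the twisted form used in \cite{FW}. A
{\it twisted Wightman theory} is an $F$-theory for which the distributions
$F_nW_n$ are tempered and satisfy the spectral condition, locality and the
cluster property. Equivalently, $\chi$ is a Wightman field with a unique vacuum.
We call the theory {\it nontrivial} if $\Sigma$ contains a timelike vector.

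\begin{theorem}\label{T2}
A twist $F$ admits a nontrivial twisted Wightman theory with unitary $U$ if and
only if there is an $m_0>0$ such that $F(p,-p)$ depends only on $p^2$ in the
region $p^2\geq m_0^2$, $p_0>0$. Every such theory has the form
\beq\label{unique}
\varphi(f)=\chi^\M(tf),\qquad U(g)=\Theta\,U_0(g)\,\Theta^{-1},
\eeq
where $\chi$ is a Wightman field and $\Theta=t(P)/|t(P)|$ is unitary.
\end{theorem}

{\it Proof.} Suppose the condition holds, and let $\chi$ be the free field of
mass $m_0$. Its spectrum lies in the union of $\{0\}$ and the stated region.
Theorem \ref{T1} gives the required theory.

Conversely, take a nontrivial theory with unitary $U$. Its spectrum contains a
forward mass shell of some mass $m>0$. The spectrum of a Wightman theory with a
unique vacuum is additive: $q,q'\in\Sigma$ implies $q+q'\in\Sigma$
(\cite{Haag}, section II.5.4). Every forward vector with $p^2\geq4m^2$ is a sum
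of two vectors on this shell, and so belongs to $\Sigma$. By Theorem \ref{T1},
$N$ is Lorentz invariant on $\Sigma$, so the condition holds with $m_0=2m$.
Moreover $|t(P)|$ commutes with $U_0$, and (\ref{anomaly}) becomes
(\ref{unique}). $\Box$

Equation (\ref{unique}) is the precise sense in which the Moyal theory is
unique. Every unitary twisted theory arises from it by a linear change of test
functions and a momentum dependent phase in the Lorentz transformations. The
criterion simplifies in two cases.

\begin{itemize}
\item[1)] Let $F$ be real analytic. Then $N(\Lambda p)=N(p)$ extends from an
open set to all $p$. Since $|F(p,q)|^2=N(p)N(q)/N(p+q)$ and $N(p)=|F(p,-p)|$, a
nontrivial unitary theory exists {\it if and only if $|F|$ is Lorentz
invariant}.

\item[2)] Let $F=\e^{-\frac12p(S+i\theta)q}$ with any real symmetric $S$. The
criterion says that $S$ is a multiple of the Minkowski metric. In that case
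$F/F^\M$ commutes with $g\otimes g$. So in this family {\it the Moyal coproduct
is the only one that can be implemented unitarily}.
\end{itemize}

\section{The Wick-Voros field on Fock space}\label{sec:fock}

One may try to keep the usual Fock space, with its unitary Poincar\'e group, and
to give up (\ref{inv}). Let $c_p^\dag,c_p$ be the Bose oscillators of a free, in
or out field of mass $m>0$, normalized with respect to the invariant measure
$\dx\mu$ on the mass shell. The dressed creation operators of \cite{BIMM} are
\beq\label{dress}
a_p^{V\dag}=c_p^\dag\,F^V(p,P)^{-1}=c^\dag_p\,\e^{\frac12p\Gamma P}.
\eeq
The Hermitian Wick-Voros field of \cite{BIMM} is built from these operators and
their adjoints. Its two-point function is the undeformed one, so it violates
(\ref{inv}).

Let $f\neq0$ be a continuous function of compact support on the mass shell. The
smeared field is
\beq\label{Phi}
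\Phi=A+A^\dag,\qquad A=\int\dx\mu(p)\,f(p)\,a_p^{V\dag}.
\eeq
It is symmetric on the space $\D_c$ of finite particle vectors with compactly
supported wave functions, and it leaves $\D_c$ invariant. We write $\dag$ for
the formal adjoint on $\D_c$ and $*$ for the Hilbert space adjoint. Let
$H_0=P_0$ be the free Hamiltonian.

Consider first the Moyal case, where $S=0$. The dressing is a phase, so
$\|A\psi\|\leq\sqrt{n+1}\,\|f\|\,\|\psi\|$ on $n$-particle vectors. Then $\D_c$
consists of analytic vectors, $\Phi$ is essentially self-adjoint, and its vacuum
moments determine its probability distribution. By the Kato-Rellich theorem the
Hamiltonian $H_0+\Phi$ of the field with a classical source is essentially
self-adjoint and bounded below \cite{RS}. The Wick-Voros field behaves in the
opposite way.

\begin{theorem}\label{T3}
Assume (\ref{pos}), and let $f$ be as above. Let $H_1$ be a symmetric operator
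on $\D_c$ with
\beq\label{ebound}
\|H_1\psi\|\leq C\|(1+H_0)^\ell\psi\|
\eeq
for some constant $C$ and some integer $\ell\geq0$.
\begin{itemize}
\item[(a)] The operator $H=H_1+\Phi$ on $\D_c$ has deficiency indices
$(\infty,\infty)$.
\item[(b)] $H$ is unbounded above and below.
\item[(c)] Suppose there is a real vector $v_0$ with $pSv_0>0$ on the support of
$f$. Then the Hamburger moment problem for $\la\Omega,\Phi^n\Omega\ra$ is
indeterminate.
\end{itemize}
\end{theorem}

The cases $H_1=0$ and $H_1=H_0$ are the field and the Hamiltonian with a source.
The hypothesis of (c) holds for every $f$ if $S>0$, in particular for $d=2$. It
also holds for every $f$ if the time coordinate lies in a block with
$\vartheta>0$.

For a single oscillator such behaviour is familiar. Berezanskii's test
\cite{Berezanskii} detects it in Jacobi matrices with rapidly and regularly
growing entries, and it occurs for $q$-oscillators \cite{BDK}. The block
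versions of the test known to us \cite{KM,Swiderski} assume invertible
off-diagonal blocks, which we do not have. We keep the classical idea of solving
the recurrence two steps at a time. To control it we compare $AA^\dag$ with
$A^\dag A$, as one does for $q$-hyponormal operators \cite{Ota}. The new
ingredient is the comparison in Lemma \ref{L3}, which occupies the rest of this
section.

Let $X$ be the support of $f$, and let $\Hs_n\subset\D_c$ be the space of
symmetric functions in $L^2(X^n)$. The operator $A$ maps $\Hs_n$ boundedly into
$\Hs_{n+1}$:
\beq\label{A}
(A\psi)(p_0,\dots,p_n)=\frac1{\sqrt{n+1}}\sum_{j=0}^nf(p_j)\,
\e^{\frac12p_j\Gamma\sum_{l\neq j}p_l}\,\psi(p_0,\dots,\widehat{p_j},\dots,p_n).
\eeq
Define
\[
|K|_S=(KSK)^{1/2},\qquad\rho=\max_{p\in X}|p|_S,\qquad
w(K)=\int\dx\mu(p)\,|f(p)|^2\,\e^{pSK}.
\]
An open piece of the mass shell spans $\R^d$, so $\rho>0$. The Cauchy-Schwarz
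inequality for $S$ gives
\beq\label{w}
\e^{-\rho|K|_S}\|f\|^2\leq w(K)\leq\e^{\rho|K|_S}\|f\|^2,\qquad
w(K)\leq\e^{\rho^2}w(K+p)\quad(p\in X).
\eeq

For $\psi\in\Hs_n$, $n\geq1$, write its arguments as $(p,k)$ with
$k=(k_1,\dots,k_{n-1})$. Put $K=\sum k_j$ and
\[
\eta_k(p)=\sqrt n\;\overline{f(p)}\,\e^{\frac12K\Gamma p}\,\psi(p,k).
\]
We use $\overline{p\Gamma q}=q\Gamma p$ and separate the diagonal from the
off-diagonal terms in the squared norm of (\ref{A}). The result is
\beq\label{norms}
(A^\dag\psi)(k)=\int\dx\mu(p)\,\eta_k(p),\qquad
\|A\psi\|^2=\int\dx\mu(k)\,\big[a(k)+b(k)\big],
\eeq
where
\[
a(k)=\int\dx\mu(p)\,w(K+p)\,|\psi(p,k)|^2,\qquad
b(k)=\iint\dx\mu(q)\,\dx\mu(p)\;\overline{\eta_k(q)}\,\e^{q\Gamma p}\,\eta_k(p).
\]

This is where $\Gamma\geq0$ enters. For real $p$, let $\varepsilon_p$ be the
unnormalized coherent vector with label $\Gamma^{1/2}p\in\mathbb C^d$ in an
auxiliary Bargmann space \cite{Bargmann}. Then
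$\la\varepsilon_q,\varepsilon_p\ra=\e^{q\Gamma p}$. With
$\zeta_k=\int\dx\mu(p)\,\eta_k(p)\,\varepsilon_p$ we obtain
\beq\label{coh}
b(k)=\|\zeta_k\|^2\geq0,\qquad(A^\dag\psi)(k)=\la\varepsilon_0,\zeta_k\ra .
\eeq
In particular, for $\psi\in\Hs_n$,
\beq\label{two}
\la\psi,w(P)\psi\ra\leq\|A\psi\|^2\leq(n+1)\la\psi,w(P)\psi\ra .
\eeq
The upper bound is the triangle inequality in (\ref{A}). For $n=0$ both bounds
are equalities.

Equation (\ref{coh}) already gives $\|A^\dag\psi\|\leq\|A\psi\|$. We improve
this by subtracting a second coherent vector from $\varepsilon_0$. The next
lemma chooses that vector.

\begin{lemma}\label{L2}
There is a $c>0$ with the following property. For every $\lambda>0$ there is an
$L>0$ such that, if $K$ is a finite sum of elements of $X$ and $|K|_S\geq L$,
then
\beq\label{ratio}
w(K-2v)\leq\e^{-c\lambda}\,w(K),\qquad v=\lambda K/|K|_S .
\eeq
\end{lemma}

{\it Proof.} Put $y_p=S^{1/2}p$ and denote the Euclidean scalar product by
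$(\cdot,\cdot)$. Let $\mathcal C$ be the closed convex cone generated by the
$y_p$, $p\in X$. For a unit vector $e\in\mathcal C$ we have
$\max_{p\in X}(e,y_p)>0$. Otherwise $(e,y)\leq0$ would hold for all
$y\in\mathcal C$, including $y=e$. By compactness this maximum is at least $2c$,
with $c>0$ independent of $e$.

The integral $\int\dx\mu\,|f|^2\max\{(e,y_p)-c,0\}$ is therefore a positive
continuous function of $e$, and it has a positive minimum. Since
$(e,y_p)\leq\rho$, the set $\{p:(e,y_p)>c\}$ has $|f|^2\dx\mu$-measure at least
some $\kappa_0>0$, independent of $e$. The convex function
\[
g_e(r)=\log\int\dx\mu(p)\,|f(p)|^2\,\e^{r(e,y_p)}
\]
thus satisfies $g_e(r)\geq cr+\log\kappa_0$ for $r\geq0$, while
$g_e(0)=\log\|f\|^2$. Hence $g_e(r)-g_e(0)\geq cr/2$ for $r\geq r_0$, with $r_0$
independent of $e$. For $r\geq L:=\max\{r_0,2\lambda\}$, convexity gives
\[
g_e(r)-g_e(r-2\lambda)\geq\frac{2\lambda}{r}\big(g_e(r)-g_e(0)\big)\geq c\lambda .
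\]
Taking $r=|K|_S$ and $e=S^{1/2}K/r$ we get (\ref{ratio}). $\Box$

\begin{lemma}\label{L3}
For every $s\geq1$ there are $L>0$ and $n_0>s$ with the following property. If
$E$ is the spectral projection of $P$ for the set $\{K:|K|_S\geq L\}$, then
\beq\label{key}
\|EA^\dag\psi\|^2\leq\Big(1-\frac sn\Big)\|A\psi\|^2,
\qquad\psi\in\Hs_n,\quad n\geq n_0 .
\eeq
\end{lemma}

{\it Proof.} Choose $\lambda>0$ so large that
$\delta:=\e^{\rho^2-c\lambda}\leq1/(2s)$, and take $L$ from Lemma \ref{L2}. Fix
$k$ with $|K|_S\geq L$, and let $v$ be as in (\ref{ratio}). We have
$|\e^{-v\Gamma p}|=\e^{-vSp}$. The Cauchy-Schwarz inequality, (\ref{ratio}) and
(\ref{w}) give
\[
|\la\varepsilon_{-v},\zeta_k\ra|^2
=\Big|\int\dx\mu(p)\,\eta_k(p)\,\e^{-v\Gamma p}\Big|^2
\leq n\,w(K-2v)\int\dx\mu(p)\,|\psi(p,k)|^2\leq n\delta\,a(k).
\]
For $\tau>0$, equation (\ref{coh}) can be written as
\[
(A^\dag\psi)(k)=\la\varepsilon_0-\tau\varepsilon_{-v},\zeta_k\ra
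+\tau\la\varepsilon_{-v},\zeta_k\ra .
\]
Since $vSv=\lambda^2$, we have
$\|\varepsilon_0-\tau\varepsilon_{-v}\|^2=1-2\tau+\tau^2\e^{\lambda^2}$.
Therefore
\begin{align*}
|(A^\dag\psi)(k)|^2
&\leq\Big[\big(1-2\tau+\tau^2\e^{\lambda^2}\big)^{1/2}b(k)^{1/2}
+\tau(n\delta)^{1/2}a(k)^{1/2}\Big]^2\\
&\leq\big[1-2\tau+\tau^2(\e^{\lambda^2}+n\delta)\big]\,\big[a(k)+b(k)\big].
\end{align*}
Take $\tau=(\e^{\lambda^2}+n\delta)^{-1}$. The first bracket in the last line
is then $1-\tau$. For $n\geq n_0:=2s\,\e^{\lambda^2}$ we have $\tau\geq s/n$.
Integrate over the $k$ with $|K|_S\geq L$. Since $a+b\geq0$ for all other $k$,
(\ref{norms}) gives (\ref{key}). $\Box$

For an undeformed oscillator the ratio of $\|A^\dag\psi\|^2$ to $\|A\psi\|^2$ is
$n/(n+1)$, which corresponds to $s$ close to $1$. The point of (\ref{key}) is
that $s$ can be as large as we wish, however small $\Gamma$ is.

\section{On the deficiency indices}

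We now prove Theorem \ref{T3}. Set $s=4\ell+8$ and fix $L$, $E$ and $n_0$ as in
Lemma \ref{L3}.

{\it Vectors in the domain of the adjoint.} By (\ref{w}) and (\ref{two}),
$A^\dag A$ has a bounded inverse on each $\Hs_n$. Define
\beq\label{Z}
Z=-A(A^\dag A)^{-1}A:\ \Hs_n\to\Hs_{n+2},\qquad\mbox{so that}\quad A^\dag Z=-A .
\eeq
For $u\in\Hs_n$ put $\psi=(A^\dag A)^{-1}AEu\in\Hs_{n+1}$. Then $ZEu=-A\psi$ and
\[
\|A\psi\|^2=\la\psi,AEu\ra=\la EA^\dag\psi,u\ra .
\]
Applying (\ref{key}) to the right side gives
\beq\label{step}
\|ZEu\|^2\leq\Big(1-\frac s{n+1}\Big)\|u\|^2,\qquad n\geq n_0 .
\eeq

Let $r\geq n_0$ be an integer and $\xi\in\Hs_r$. Define $u[\xi]=\sum_nu_n$ by
\[
u_r=\xi,\qquad u_{n+2}=ZEu_n\quad(n=r,r+2,\dots),
\]
with all other components zero. We use $1-x\leq\e^{-x}$ in (\ref{step}) and
bound the resulting sum of the $1/(n+1)$ from below by an integral. This gives
\beq\label{decay}
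\|u_n\|\leq\Big(\frac{r+1}{n+1}\Big)^{s/4}\|\xi\|
=\Big(\frac{r+1}{n+1}\Big)^{\ell+2}\|\xi\|,\qquad n\geq r .
\eeq
By (\ref{Z}) we have $Au_n+A^\dag u_{n+2}=A(1-E)u_n$ for $n\geq r$. On the range
of $1-E$ the function $w(P)$ is bounded, so (\ref{w}) and (\ref{two}) give
\beq\label{err}
\|A(1-E)u_n\|\leq C_1\sqrt{n+1}\,\|u_n\|,\qquad C_1=\e^{\rho L/2}\|f\| .
\eeq
The constant $C_1$ does not depend on $r$. By (\ref{decay}) the right sides of
(\ref{err}) are square summable. A vector of $\D_c$ has only finitely many
components, so it follows that $u[\xi]$ lies in the domain of $\Phi^*$, with
\beq\label{adj}
\Phi^*u[\xi]=A^\dag\xi+\sum_{n\geq r}A(1-E)u_n .
\eeq

On $\Hs_n$ we have $H_0\leq n\max_Xp_0$. Hence (\ref{decay}) also places
$u[\xi]$ in the domain of $(1+H_0)^\ell$. The space $\D_c$ is a core for this
operator, so by (\ref{ebound}) $H_1$ extends to a symmetric operator
$\overline H_1$ on its domain. Thus $u[\xi]$ lies in the domain of $H^*$, and
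\[
H^*u[\xi]=\Phi^*u[\xi]+\overline H_1u[\xi].
\]

{\it A subspace on which $A$ is large.} There is a point $p_*$ with
$f(p_*)\neq0$ and $p_*Sp_*>0$. Choose an open neighbourhood $O\subset X$ of
$p_*$ in the mass shell and a $\gamma>0$ such that $pSq\geq\gamma$ for
$p,q\in O$. Let $\Hs_r(O)$ be the infinite dimensional space of those
$\xi\in\Hs_r$ which vanish outside $O^r$. With
$\kappa^2=\int_O\dx\mu\,|f|^2>0$, the lower bound in (\ref{two}) gives
\beq\label{large}
\|A\xi\|\geq\kappa\,\e^{\gamma r/2}\|\xi\|,\qquad\xi\in\Hs_r(O).
\eeq

{\it Proof of (a).} For $\xi\in\Hs_r(O)$ put
\[
u=u[\xi],\qquad u'=u[\pm iA\xi],\qquad y^\pm(\xi)=u+u' ,
\]
where the recursion for $u'$ starts in $\Hs_{r+1}$. The maps $y^\pm$ are linear.
We compute ${\rm Im}\,\la y^\pm,H^*y^\pm\ra$. The operator $\overline H_1$ does
not contribute, since it is symmetric. The terms $\la u,\Phi^*u\ra$ and
$\la u',\Phi^*u'\ra$ vanish, since (\ref{adj}) changes the parity of the
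particle number. Also $u'$ is orthogonal to $A^\dag\xi\in\Hs_{r-1}$. What is
left is
\[
{\rm Im}\,\la y^\pm,H^*y^\pm\ra=\pm\|A\xi\|^2+{\rm Im}\sum_{n\geq r}
\Big[\la u_{n+1},A(1-E)u'_n\ra+\la u'_{n+1},A(1-E)u_n\ra\Big].
\]
For each $n$ at most one of the two terms in the bracket is nonzero. We use
(\ref{err}), the bound (\ref{decay}) for $u$, and $\|u'_n\|\leq\|A\xi\|$. The
modulus of the sum is then at most
\[
C_1\|\xi\|\,\|A\xi\|\sum_{n\geq r}\sqrt{n+1}\,\Big(\frac{r+1}{n+1}\Big)^2
\leq3C_1(r+1)^{3/2}\,\|\xi\|\,\|A\xi\| .
\]
Fix $r\geq n_0$ so large that $3C_1(r+1)^{3/2}\leq\frac12\kappa\,\e^{\gamma r/2}$.
By (\ref{large}),
\beq\label{sign}
\pm\,{\rm Im}\,\la y^\pm(\xi),H^*y^\pm(\xi)\ra\geq\tfrac12\|A\xi\|^2>0,
\qquad0\neq\xi\in\Hs_r(O).
\eeq

By von Neumann's formula \cite{RS}, each $y$ in the domain of $H^*$ is uniquely
a sum $y_0+y_++y_-$, with $y_0$ in the domain of the closure of $H$ and
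$H^*y_\pm=\pm iy_\pm$. Moreover
\[
{\rm Im}\,\la y,H^*y\ra=\|y_+\|^2-\|y_-\|^2 .
\]
So (\ref{sign}) shows that the linear maps $\xi\mapsto(y^+(\xi))_+$ and
$\xi\mapsto(y^-(\xi))_-$ are injective on $\Hs_r(O)$. Both deficiency spaces are
therefore infinite dimensional.

{\it Proof of (b).} Take a unit vector $\xi\in\Hs_r(O)$ and put
$\psi_\pm=\xi\pm A\xi/\|A\xi\|$. Then $\|\psi_\pm\|^2=2$ and
\[
\la\psi_\pm,H\psi_\pm\ra=\pm2\|A\xi\|+O(r^\ell).
\]
By (\ref{large}) this tends to $\pm\infty$ as $r\to\infty$.

{\it Proof of (c).} If $K$ is a sum of $n$ elements of $X$, then
$|K|_S|v_0|_S\geq KSv_0\geq n\min_XpSv_0$. So $E=1$ on $\Hs_n$ for all large
$n$. Define an even vector $u$ and an odd vector $u'$ by
\[
u_0=\Omega,\qquad u'_1=f/\|f\|^2,\qquad u_{n+2}=Zu_n,\qquad u'_{n+2}=Zu'_n .
\]
For large $n$ this is the recursion used above, so both vectors have finite
norm. Equation (\ref{Z}) gives $\Phi^*u=0$ and $\Phi^*u'=A^\dag u_1'=\Omega$.

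Let $\Phi_\Omega$ be the restriction of $\Phi$ to the span of the vectors
$\Phi^n\Omega$, regarded as an operator in the closure of this span. The
projections $\tilde u,\tilde u'$ of $u,u'$ onto that closure satisfy
$\Phi_\Omega^*\tilde u=0$ and $\Phi_\Omega^*\tilde u'=\Omega$. Thus
\[
\la\tilde u,\Phi_\Omega^*\tilde u'\ra-\la\Phi_\Omega^*\tilde u,\tilde u'\ra
=\la u,\Omega\ra=1 .
\]
So $\Phi_\Omega^*$ is not symmetric, and $\Phi_\Omega$ is not essentially
self-adjoint. A Hamburger moment problem is determinate if and only if this
operator is essentially self-adjoint \cite{Simon}. $\Box$

\section{Further remarks}\label{sec:remarks}

We first supply the proof of Lemma \ref{L1}. Write $F=\e^\alpha$ with $\alpha$
smooth and $\alpha(0,0)=0$. By continuity, the conditions (\ref{twist}) hold for
$\alpha$ in additive form. Put
$B^\nu(p)=\partial\alpha(p,r)/\partial r_\nu|_{r=0}$. Differentiating the first
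condition in $r$ at $r=0$ gives
\beq\label{grad}
\frac{\partial\alpha(p,q)}{\partial q_\nu}=B^\nu(p+q)-B^\nu(q).
\eeq
The left side is a gradient in $q$, so the curl of $B$ is constant. Hence
$B^\nu(p)=\partial^\nu\omega(p)-\frac i2p_\mu\theta^{\mu\nu}$, with a complex
antisymmetric matrix $\theta$ and a smooth function $\omega$, $\omega(0)=0$.
Integrating (\ref{grad}) from $q=0$ gives
\[
\alpha(p,q)=\omega(p+q)-\omega(p)-\omega(q)-\tfrac i2\,p\theta q .
\]
Since $\alpha(p,q)=\overline{\alpha(-q,-p)}$, the same formula holds with
$\omega(p)$ replaced by $\overline{\omega(-p)}$ and $\theta$ by
$\overline\theta$. Averaging the two formulas, we may assume that $\theta$ is
real and $\omega(-p)=\overline{\omega(p)}$. Then $t=\e^\omega$ satisfies
(\ref{normal}). $\Box$

Theorem \ref{T3} is not caused by too small a choice of domain. The derivations
of (\ref{two}) and of $\|A^\dag\psi\|\leq\|A\psi\|$ apply to every $n$-particle
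vector of $\D_c$. Removing a momentum cutoff, we see that the closure of $\Phi$
is already defined on every $n$-particle vector for which
$\la\psi,w(P)\psi\ra$ is finite.

The theorem also complements the observation in \cite{BIMM} that no similarity
transformation matches the Moyal and Wick-Voros oscillators mode by mode. The
closure of a smeared Moyal field has real spectrum. The spectrum of the closure
of (\ref{Phi}) contains every nonreal number. So no bounded operator with
bounded inverse carries even one smeared Wick-Voros field to a smeared Moyal
field, whatever test function, mass and matrix $\theta$ are used on the Moyal
side.

The sign in (\ref{dress}) is the one of \cite{BIMM}, and it is the one dictated
by the product (\ref{MV}). The opposite sign of $S$ appears in the dressing
formula of \cite{BIMM2}. That case is covered by Theorems \ref{T1} and \ref{T2},
but not by Theorem \ref{T3}. Indeed, for $d=2$ one then has
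$w(P)\leq\|f\|^2\e^{-\vartheta m^2n}$ on $n$-particle states, and the upper
bound in (\ref{two}) shows that the smeared field is bounded.

\section{Conclusions}

For translation invariant twists and Hermitian scalar fields, the quantum
anomaly found in \cite{BIMM} is the operator $F(P,-P)/F(\Lambda P,-\Lambda P)$.
It has this form for all interactions and all scalar products in which the field
is Hermitian. When it is trivial, the theory is a Moyal theory up to the
redefinitions (\ref{unique}). For Wick-Voros twists it is unbounded for suitable
boosts in every nonconstant theory.

Giving up twisted invariance in favour of the Fock space field (\ref{Phi}) does
not give a satisfactory theory either. With a classical source the Hamiltonian
has infinitely many self-adjoint extensions, so it does not fix the time
evolution, and none of these extensions has a ground state. On the
two-dimensional Wick-Voros plane, the vacuum correlation functions do not even
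determine the probability distribution of one smeared field.

We have not treated twists containing Lorentz generators. We also do not know
whether Theorem \ref{T3} holds for the orderings strictly between Moyal and
Wick-Voros. These are excluded by Theorem \ref{T2}, but their kernel
$\e^{q\Gamma p}$ is not positive, and the proof of Lemma \ref{L3} does not apply
to them.

\end{document}
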